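\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,chngcntr}
\counterwithout{subsection}{section}
\counterwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}
\newtheorem*{note}{Note}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Cexp}{\CC_{\exp}}
\newcommand{\Mer}{\mathcal{M}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\td}{trdeg}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Log}{Log}

\begin{document}

\title{Growth of exponentially algebraic entire functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

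\begin{abstract}
We determine how fast an entire function can grow if it is implicitly defined by
polynomials and exponentials. This class contains all elementary entire functions, and all
entire functions that are existentially definable in the complex exponential field. We
show that a transcendental function of finite order in this class has positive rational
order and completely regular growth; and that, in any order, some iterated logarithm of
the maximum modulus is asymptotic to $\sigma r^{\rho}$ with $\rho$ rational. This proves a
conjecture of Frank about terms in Mittag-Leffler functions, and shows that his
Fatou--Bieberbach function has no existential definition in the exponential field.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background}

Zilber's quasiminimality conjecture predicts that every subset of $\CC$ definable in the
exponential field $\Cexp=(\CC;+,\cdot,\exp)$ is countable or cocountable; see \cite{BK}.
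The corresponding statement for other entire functions can fail. Zilber observed this in
two variables, by means of Fatou--Bieberbach domains, and Dembner \cite{Dem} recently
found an example in one variable. It is therefore natural to ask what distinguishes the
entire functions that one can define from $\exp$.

Frank \cite{Fra} proposed to look at the regularity of their growth. Recall that an entire
function $f$ of order $\rho>0$ and normal type has \emph{completely regular growth}, in
the sense of Levin and Pfluger \cite{Lev}, if $r^{-\rho}\log|f(re^{i\theta})|$ converges
uniformly in $\theta$ as $r\to\infty$ outside a set of density zero. Frank considered the
entire function $F$ on $\CC^2$ determined by
\[
 F(4x,4y)=4F(x,y)-4F(2y,2x)^2,\qquad F(0,0)=0,\qquad DF(0,0)=(1,0),
\]
which is a coordinate of a Fatou--Bieberbach map. He proved that $(\CC;+,\cdot,F)$ is not
quasiminimal, and that $F(t,0)$ has order one but does not have completely regular growth
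\cite[Theorems~B and~C, Proposition~6.12]{Fra}.

In the other direction, exponential polynomials are known to have completely regular
growth (see \cite{Lev,Ste}). Using Nevanlinna theory in the manner of Henson and Rubel
\cite{HR}, Frank extended this to the \emph{exponential quotients} of finite positive
order; these are the functions obtained from polynomials by ring operations,
exponentiation, and those divisions whose result is entire. That class misses some very
simple definable functions, such as $\sin\sqrt z/\sqrt z$. He conjectured that the result
extends to the \emph{Mittag-Leffler terms}, built from the variables and complex constants
by means of $+$, $\cdot$, and the functions
\[
 E_{\alpha,\beta}(z)=\sum_{k=0}^{\infty}\frac{z^k}{(\alpha k+\beta-1)!},
 \qquad \alpha,\beta\in\{1,2,3,\dots\},
\]
and he proved this when the $E_{\alpha,\beta}$ are applied to monomials
\cite[Conjecture~6.15, Corollary~6.16]{Fra}. He also left open whether $F$ is such a term.

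We settle both questions, for a class of functions that does not require any explicit
formula.

\subsection{Functions of finite order}

A subset of $\CC^k$ is \emph{existentially definable} in $\Cexp$ (always with parameters)
exactly when it is a coordinate projection of a set of the form
\begin{equation}\label{eq:variety}
 Z=\bigl\{x\in\CC^N \bigm| P_1(x,e^x)=\dots=P_s(x,e^x)=0\bigr\},
\end{equation}
where the $P_i$ are complex polynomials and $e^x=(e^{x_1},\dots,e^{x_N})$. A function is
existentially definable if its graph is. We shall work with the following local condition,
a form of the notion of exponential algebraicity in \cite{Kir}.

\begin{definition}\label{def:frame}
A \emph{frame} of length $n\geq0$ on a disk $\Delta\subseteq\CC$ is a tuple
$g=(g_1,\dots,g_n)$ of holomorphic functions, linearly independent over $\QQ$ modulo
constants, such that the field
\[
 L_g=\CC(z,g_1,\dots,g_n,e^{g_1},\dots,e^{g_n})
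\]
has transcendence degree at most $n$ over $\CC(z)$. A function is \emph{exponentially
algebraic} if, on some disk, it is algebraic over $L_g$ for some frame $g$.
\end{definition}

Existentially definable entire functions, Mittag-Leffler terms, and elementary functions
in the sense of Liouville are all exponentially algebraic; see Section~\ref{sec:definable}.
Here is the main result. By a \emph{Puiseux polynomial} we mean a finite sum $\sum c_az^a$
with rational exponents $a>0$.

\begin{theorem}\label{thm:finite}
Let $f$ be a transcendental entire function of finite order $\rho$. Suppose that $f$ is
exponentially algebraic.
\begin{enumerate}
\item[(a)] The order $\rho$ is a positive rational number, and $f$ has normal type and
completely regular growth.
\item[(b)] Finitely many rays divide the plane into sectors, in each of which
\[
 \log|f(z)|=\re p(z)+O(\log|z|)\qquad(z\to\infty)
\]
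for a Puiseux polynomial $p$ of degree at most $\rho$, uniformly on closed subsectors.
\end{enumerate}
\end{theorem}

\begin{corollary}
Every Mittag-Leffler term in one variable of finite positive order has completely regular
growth. The function $F$ is not a Mittag-Leffler term; in fact, it is not existentially
definable in $\Cexp$.
\end{corollary}

\begin{proof}
Mittag-Leffler terms are existentially definable by Example~\ref{ex:ML}. The first
assertion therefore follows from Proposition~\ref{prop:definable} and
Theorem~\ref{thm:finite}. If $F$ were existentially definable, then so would be $F(t,0)$,
which has order one and does not have completely regular growth.
\end{proof}

\subsection{Functions of arbitrary order}

The same method gives the complete list of possible growth rates. Write $M(r,f)$ for the
maximum modulus, and $\log_k$ for the $k$-th iterate of the logarithm.

\begin{theorem}\label{thm:scale}
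Let $f$ be a transcendental entire function that is exponentially algebraic. Then there are
an integer $k\geq1$, a rational number $\rho>0$, and a real number $\sigma>0$, such that
\[
 \log_kM(r,f)\sim\sigma r^{\rho}\qquad(r\to\infty).
\]
Every such triple $(k,\rho,\sigma)$ occurs for a Mittag-Leffler term.
\end{theorem}

This resembles the theory of levels for functions definable in the real exponential field
\cite{MM}. That theory rests on o-minimality, which is not available for $\Cexp$.

\begin{note}
We do not prove these results for functions defined by arbitrary first-order formulas. If
$\RR$ were definable in $\Cexp$, then every entire function would be definable with
parameters. Such an extension would therefore show that $\RR$ is not definable, which
remains open, as does Zilber's conjecture.
\end{note}

\subsection{Idea of the proof}

A frame is a local object, and its analytic continuation may have infinitely many branches
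even when $f$ is entire. We show that this does not happen for a frame $g$ of minimal
length. Differential algebra implies that the functions $e^{g_j}$, together with certain
complex linear combinations of the $g_j$, are algebraic over $\CC(z,f,f',\dots)$. The
periods of $g$ are then constrained twice: they are integral on the multiplicative side,
and they satisfy linear equations on the additive side. Minimality leaves zero as the only
solution.

It follows that $g$ is holomorphic on a finite branched covering of $\CC$, and that
$M(r,g)$ is roughly $\log M(r,f)$. When $f$ has finite order, $g$ is therefore algebraic,
and Theorem~\ref{thm:finite} can be read off from its Puiseux expansions. In general, we
repeat the argument with $g$ in place of $f$.

The use of K\"ahler differentials is due to Ax \cite{Ax} and Rosenlicht \cite{Ros}, and
minimal frames are a version of the hulls in Zilber's work \cite{Zil}. The study of entire
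functions that are algebraic over exponential sums goes back to Ritt \cite{Rit}.

\section{Frames}

The goal of this chapter is to extend a minimal frame from a disk to a finite covering of
the plane.

\subsection{Definable functions}\label{sec:definable}

We first relate Definition~\ref{def:frame} to the other classes of functions in the
introduction. The arguments in this section are standard.

\begin{proposition}\label{prop:definable}
An existentially definable entire function $f$ of one variable is exponentially algebraic.
\end{proposition}

\begin{proof}
Write the graph of $f$ as the projection to the first two coordinates of a set $Z$ as in
\eqref{eq:variety}. Since $Z$ has countably many irreducible components, it has a smooth
point $a$ at which $dx_1|_Z\neq0$. After adding affine linear equations, we may assume that
$Z$ is, near $a$, a smooth curve with local coordinate $z=x_1$. Parametrize it by $x(z)$;
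then $x_2(z)=f(z)$.

Let $g_1,\dots,g_n$ be a basis of the abelian group generated by the functions
$x_i(z)-a_i$. They vanish at $z=a_1$, and so they are linearly independent over $\QQ$
modulo constants. We have $x=a+Bg$ for an integer matrix $B$ of rank $n$; in particular,
$z,f\in\CC(g)$. Let $W\subseteq\CC^n\times(\CC^*)^n$ be the Zariski closure of the curve
$(g,e^g)$. The regular functions $P_i(a+By,e^aw^B)$ vanish on $W$. Thus $y\mapsto a+By$
embeds the set $\{y\mid(y,e^y)\in W\}$ into $Z$, and this set has dimension at most one at
the origin. It is cut out of the irreducible variety $W$ by the $n$ equations $w=e^y$.
Hence $\dim W\leq n+1$, which says that $g$ is a frame.
\end{proof}

\begin{example}\label{ex:ML}
If $t^{\alpha}=z$, then
\[
 t^{\beta-1}E_{\alpha,\beta}(z)=\frac1\alpha\sum_{\omega^{\alpha}=1}\omega^{1-\beta}e^{\omega t}
 -\sum_{\substack{0\leq j<\beta-1\\ j\equiv\beta-1\ (\mathrm{mod}\ \alpha)}}\frac{t^j}{j!}.
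\]
Together with the value at $z=0$, this is an existential definition of $E_{\alpha,\beta}$.
Existential definability is preserved by sums, products, and composition, and so it holds
for every Mittag-Leffler term.
\end{example}

\begin{example}
Let $g$ be a frame, and let $h$ be holomorphic. Suppose that one of $h$ and $e^h$ is
algebraic over $L_g$. Then either $(g,h)$ is a frame, or $h\in\CC+\sum\QQ g_j$, in which
case both are algebraic over $L_g$. By induction, every elementary function is
exponentially algebraic.
\end{example}

\subsection{Results from differential algebra}

Let $\Mer$ be the field of meromorphic functions on a disk $\Delta$. Ax's theorem
\cite[Theorem~3]{Ax} implies that
\begin{equation}\label{eq:Ax}
 \td_{\CC(z)}\CC(z,h_1,\dots,h_s,e^{h_1},\dots,e^{h_s})\geq s
\end{equation}
for holomorphic functions $h_1,\dots,h_s$ that are linearly independent over $\QQ$ modulo
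constants. For a frame, equality holds.

Let $E\subseteq\Mer$ be a subfield that contains $\CC(z)$ and is closed under $d/dz$. We
write $\Omega_E$ for the $\Mer$-vector space of K\"ahler differentials of $\Mer$ over $E$.
We need three facts, for which see \cite{Ax,Ros}.
\begin{enumerate}
\item[(D1)] Elements of $\Mer$ are algebraically independent over $E$ if and only if their
differentials are linearly independent in $\Omega_E$.
\item[(D2)] The formula $\nabla(a\,db)=a'\,db+a\,d(b')$ defines an additive operator on
$\Omega_E$. Elements of $\ker\nabla$ that are linearly independent over $\CC$ are linearly
independent over $\Mer$.
\item[(D3)] If $b_1,\dots,b_l\in\CC$ are linearly independent over $\QQ$, and if
$\sum b_i\,du_i/u_i=dv$ in $\Omega_E$, then $u_1,\dots,u_l,v$ are algebraic over $E$.
\end{enumerate}

Now let $g$ be a frame of length $n$, and put $w_j=e^{g_j}$. Because $w_j'/w_j=g_j'$, the
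forms
\[
 \omega_j=dg_j-\frac{dw_j}{w_j}\in\Omega_E
\]
belong to $\ker\nabla$. Consider the space of linear relations
\[
 U_E=\Bigl\{c\in\CC^n\Bigm|\sum_j c_j\omega_j=0\text{ in }\Omega_E\Bigr\}.
\]
Let $N_E\subseteq\ZZ^n$ be the smallest saturated sublattice with
$U_E\subseteq N_E\otimes\CC$. Choose a basis $m_1,\dots,m_s$ of $N_E$, and set
$h_i=\pair{m_i}{g}$, where $\pair{c}{g}=\sum c_jg_j$. The $h_i$ are linearly independent
over $\QQ$ modulo constants.

\begin{lemma}\label{lem:relations}
The functions $e^{h_1},\dots,e^{h_s}$, and $\pair{c}{g}$ for $c\in U_E$, are algebraic over
$E$. Consequently,
\[
 \td_EE(h,e^h)\leq s-\dim U_E.
\]
\end{lemma}

\begin{proof}
Write $c\in U_E$ as $\sum b_i\nu_i$, with $\nu_i\in\ZZ^n$ and with $b_i\in\CC$ linearly
independent over $\QQ$. Then $d\pair{c}{g}=\sum b_i\,d(w^{\nu_i})/w^{\nu_i}$. By (D3), the
functions $\pair{c}{g}$ and $w^{\nu_i}$ are algebraic over $E$. Therefore
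$\{\nu\in\ZZ^n\mid w^{\nu}\text{ is algebraic over }E\}$ is a saturated sublattice whose
complex span contains $U_E$, and so it contains $N_E$. The inequality follows because the
functions $\pair{c}{g}$ supply $\dim U_E$ independent linear combinations of
$h_1,\dots,h_s$.
\end{proof}

\begin{lemma}\label{lem:basis}
Let $\bar L_g$ be the algebraic closure of $L_g$ in $\Mer$. Then $\omega_1,\dots,\omega_n$
is a basis of the subspace $V\subseteq\Omega_{\CC(z)}$ spanned by the differentials of the
elements of $\bar L_g$. Moreover, $\bar L_g$ is closed under differentiation.
\end{lemma}

\begin{proof}
For $E=\CC(z)$, Lemma~\ref{lem:relations} and \eqref{eq:Ax} give $s\leq s-\dim U_E$, and so
$U_E=0$. By (D2), the $\omega_j$ are linearly independent over $\Mer$; and $\dim V=n$ by
(D1). It follows that $\nabla V\subseteq V$. For $b\in\bar L_g$, we get
$d(b')=\nabla(db)\in V$, and hence $b'\in\bar L_g$ by (D1).
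\end{proof}

\subsection{The extension theorem}

For the sake of induction, we have to allow functions with finitely many branches. By a
\emph{covering} we mean a proper nonconstant holomorphic map $\pi\colon X\to\CC$ from a
connected Riemann surface. It has finitely many sheets, but may have infinitely many branch
points.

Let $f=(f_1,\dots,f_l)$ be a tuple of holomorphic functions on $X$. A section of $\pi$ over
a disk lets us view $f$ as a tuple of functions on that disk. A \emph{frame for $f$} is a
frame $g$ on such a disk with all $f_i\in\bar L_g$. If one exists, the smallest possible
length is called the \emph{rank} of $f$, and a frame of that length is called
\emph{minimal}. The rank is zero exactly when $f$ is \emph{algebraic}, meaning that all
$f_i$ are algebraic over $\CC(z)$. We denote by $K_f$ the field generated over $\CC(z)$ by
the $f_i$ and all their derivatives with respect to $z$.

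\begin{theorem}\label{thm:extension}
Let $g$ be a minimal frame for $f$. Then $e^{g_1},\dots,e^{g_n}$ are algebraic over $K_f$,
and $g_1,\dots,g_n$ extend to holomorphic functions on a covering $X'\to\CC$ that factors
through $X$.
\end{theorem}

\begin{proof}
Put $K=K_f$ and $\kappa=\td_{\CC(z)}K$. By Lemma~\ref{lem:basis}, we have
$K\subseteq\bar L_g$, and the $\omega_j$ span a subspace of $\Omega_K$ of dimension
$\td_K\bar L_g=n-\kappa$. According to (D2), this dimension is also $n-\dim U_K$. Thus
$\dim U_K=\kappa$, and Lemma~\ref{lem:relations} with $E=K$ gives
\[
 \td_{\CC(z)}K(h,e^h)\leq\kappa+(s-\kappa)=s.
\]
In view of \eqref{eq:Ax}, this shows that $h$ is a frame and that $K$ is algebraic over
$L_h$. Since $g$ is minimal, we must have $s=n$, and so $N_K=\ZZ^n$. Two things follow: each
$w_j=e^{g_j}$ is algebraic over $K$; and
\begin{equation}\label{eq:no-rational}
 \text{no nonzero $\nu\in\ZZ^n$ satisfies $\pair{c}{\nu}=0$ for every $c\in U_K$.}
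\end{equation}

The functions $w_j$, and $\pair{c}{g}$ for $c$ in a basis of $U_K$, are algebraic over the
field of meromorphic functions on $X$. After shrinking the disk, they therefore extend to
meromorphic functions on a covering $X'$ that factors through $X$ \cite[\S8]{For}. By the
identity theorem, the one-form $\sum c_j\,dw_j/w_j$ on $X'$ is the differential of a
meromorphic function for every $c\in U_K$.

Let $\gamma$ be a loop in $X'$ that avoids the zeros and poles of the $w_j$ and the poles of
the functions $\pair{c}{g}$. The integers
\[
 \nu_j=\frac1{2\pi i}\int_{\gamma}\frac{dw_j}{w_j}
\]
satisfy $\pair{c}{\nu}=0$ for every $c\in U_K$, and hence vanish by \eqref{eq:no-rational}.
Taking small loops, we see that the $w_j$ have neither zeros nor poles. Taking arbitrary
loops, we see that they have single-valued logarithms on $X'$. These give the required
extensions of the $g_j$.
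\end{proof}

\section{Growth estimates}

In this chapter, we compare the growth of a function with that of its minimal frame, and
then prove the two theorems from the introduction.

\subsection{Two inequalities}

For a tuple $f$ of holomorphic functions on a covering $\pi\colon X\to\CC$, and for
$r\geq2$, set
\[
 \|f\|(z)=\max_{\pi(x)=z}\max_i|f_i(x)|,\qquad M(r,f)=\max_{|z|\leq r}\|f\|(z),
\]
and $\mu_f(r)=\log r+\log^+M(r,f)$. These do not change when $f$ is pulled back to a larger
covering. The function $\|f\|$ is continuous, and $\log\|f\|$ is subharmonic.

The elementary symmetric functions $e_1,\dots,e_N$ of the values of a holomorphic function
$h$ on the $N$ sheets are entire, and satisfy
\begin{equation}\label{eq:symmetric}
 |e_j|\leq2^N\|h\|^j\qquad\text{and}\qquad\|h\|\leq2\max_j|e_j|^{1/j}.
\end{equation}
In particular, if $\mu_h(r)=O(\log r)$ along an unbounded set of radii, then the $e_j$ are
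polynomials by Cauchy's estimates, and $h$ is algebraic.

For nonnegative functions on $[2,\infty)$, we write $\varphi\prec\psi$ if there is a
constant $C$ with
\[
 \varphi(r)\leq C\Bigl(\frac R{R-r}\Bigr)^{C}\psi(R)\qquad\text{for all }2\leq r<R.
\]
This relation is transitive, as one sees by using the intermediate radius $(r+R)/2$.

\begin{lemma}\label{lem:algebraic}
If $h$ is holomorphic on $X$ and algebraic over $K_f$, then $\mu_h\prec\mu_f$.
\end{lemma}

\begin{proof}
Let $\mathcal R$ be the ring of entire functions $a$ with $\mu_a\prec\mu_f$. It contains
$\CC[z]$ and the symmetric functions of each $f_i$, and it is closed under differentiation
by Cauchy's estimates. Hence every element of $K_f$ is algebraic over the fraction field of
$\mathcal R$. The same is then true for $h$, for every branch of $h$, and for each of the
symmetric functions $e$ of $h$. By \eqref{eq:symmetric}, it is enough to show that
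$e\in\mathcal R$.

Choose an equation $a_de^d+\dots+a_0=0$ with $a_k\in\mathcal R$ and $a_d\neq0$. The entire
function $b=a_de$ satisfies a monic equation over $\mathcal R$, and so $b\in\mathcal R$. The
standard properties of the Nevanlinna characteristic \cite[Chapter~1]{Hay} now give
\begin{align*}
 \log^+M(r,e)&\leq\frac{R+r}{R-r}\,T(R,e)\\
 &\leq\frac{R+r}{R-r}\bigl(\log^+M(R,b)+\log^+M(R,a_d)+O(1)\bigr),
\end{align*}
and therefore $e\in\mathcal R$.
\end{proof}

The second inequality is a version of the Borel--Carath\'eodory theorem for coverings.

\begin{lemma}\label{lem:BC}
If $h$ is holomorphic on $X$, then $M(\,\cdot\,,h)\prec\mu_{e^h}$.
\end{lemma}

\begin{proof}
Fix $R$, and let $B=1+\|h\|(0)+\log^+M(R,e^h)$. The function $v=2-h/B$ satisfies
$\re v\geq1$ over the disk $|z|\leq R$. Define
\[
 \Phi(z)=\exp\Bigl(\frac1N\sum_{\pi(x)=z}\Log v(x)\Bigr),
\]
where the points of the fiber are counted with multiplicity. Then $\Phi$ is holomorphic on
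$|z|<R$, has positive real part, and satisfies $|\Phi(0)|\leq3$. The Schwarz lemma gives
$|\Phi(z)|\leq3(R+r)/(R-r)$ for $|z|\leq r$. Since $|v|\geq1$ on every sheet, we have
$\|v\|\leq|\Phi|^N$. Therefore
\[
 M(r,h)\leq B\Bigl(2+\Bigl(\frac{6R}{R-r}\Bigr)^N\Bigr).\qedhere
\]
\end{proof}

\subsection{Passing to the frame}

We can now make precise the claim that a minimal frame grows like the logarithm of $f$.
From here on, minimal frames are viewed as tuples on a covering, by means of
Theorem~\ref{thm:extension}.

\begin{proposition}\label{prop:descent}
Let $f$ have rank $n\geq1$, and let $g$ be a minimal frame for $f$.
\begin{enumerate}
\item[(a)] One has $M(\,\cdot\,,g)\prec\mu_f\prec\log(\,\cdot\,)+M(\,\cdot\,,g)$.
\item[(b)] The rank of $g$ is less than $n$.
\end{enumerate}
\end{proposition}

\begin{proof}
Each $e^{g_j}$ is algebraic over $K_f$, so Lemmas~\ref{lem:BC} and~\ref{lem:algebraic} give
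the first inequality in (a). Each $f_i$ is algebraic over $L_g$, so
Lemma~\ref{lem:algebraic} gives $\mu_f\prec\mu_{(g,e^g)}$. The second inequality follows
because $\mu_{(g,e^g)}(r)\leq\log r+M(r,g)$.

Since $g$ is a frame for itself, its rank is at most $n$. Suppose that it equals $n$. Then
$g$ is a minimal frame for $g$, and (a) shows that $M(\,\cdot\,,g)\prec\mu$, where
$\mu=\mu_g$. By Borel's lemma on increasing functions \cite[Lemma~2.4]{Hay}, one has
\[
 \mu\Bigl(r+\frac1{\mu(r)}\Bigr)\leq2\mu(r)
\]
outside a set of finite measure. For such $r$, we take $R=r+1/\mu(r)$ and obtain
$M(r,g)\leq2C\bigl(1+r\mu(r)\bigr)^C\mu(r)$. Taking logarithms gives
$\mu(r)=O\bigl(\log r+\log\mu(r)\bigr)$, and hence $\mu(r)=O(\log r)$ along an unbounded
set. But then $g$ is algebraic and has rank zero, contradicting $n\geq1$.
\end{proof}

\subsection{Asymptotics in sectors}

The following result contains Theorem~\ref{thm:finite}. It also starts the induction for
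Theorem~\ref{thm:scale}.

\begin{proposition}\label{prop:sectors}
Let $f$ be a tuple of rank $n\geq1$ with $\mu_f(r)=O(r^A)$ for some $A$, and put
$u=\log\|f\|$. There is a rational number $\rho>0$ with the following properties.
\begin{enumerate}
\item[(a)] Finitely many rays divide the plane into sectors, in each of which
$u(z)=\re p(z)+O(\log|z|)$ for a Puiseux polynomial $p$ of degree at most $\rho$, uniformly
on closed subsectors.
\item[(b)] The functions $u_r(z)=r^{-\rho}u(rz)$ converge in $L^1_{\mathrm{loc}}(\CC)$ as
$r\to\infty$.
\item[(c)] One has $\log M(r,f)\sim\sigma r^{\rho}$ for some $\sigma>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that no $f_i$ is identically zero, and that $f$ and a minimal frame $g$ are
defined on the same covering $\pi\colon X\to\CC$. By Proposition~\ref{prop:descent}(a), with
$R=2r$, the tuple $g$ has polynomial growth, and is therefore algebraic.

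Let $S=\{|z|>r_0,\ 0<\arg z<2\pi\}$, with $r_0$ large. The set $\pi^{-1}(S)$ has finitely
many components, and each of them maps onto $S$. On each component, $g_j$ agrees with one
root of its algebraic equation. That root is a convergent Puiseux series
$\sum_{k\leq k_0}c_kz^{k/q}$, and we can use the same denominator $q$ throughout. Let $\rho$
be the largest exponent that occurs in any of these series. It is positive, because
otherwise $g$ would be bounded, and hence constant. Thus $M(r,g)\asymp r^{\rho}$, and
Proposition~\ref{prop:descent}(a) yields
\begin{equation}\label{eq:type}
 \log M(r,f)\asymp r^{\rho}\qquad(r\to\infty).
\end{equation}

Each $f_i$ satisfies an equation
\begin{equation}\label{eq:equation}
 \sum_{k=0}^dA_kf_i^k=0,\qquad A_k\in\CC[z,g,e^g],
\end{equation}
on all of $X$. We can arrange that $A_0\not\equiv0$, and we omit the terms with
$A_k\equiv0$. On a component of $\pi^{-1}(S)$, split each $g_j$ into a Puiseux polynomial and
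a convergent power series in $z^{-1/q}$. Collecting terms, we get
\begin{equation}\label{eq:coefficient}
 A_k=\sum_pb_p(z)e^{p(z)},
\end{equation}
where the $p$ are distinct Puiseux polynomials of degree at most $\rho$, and the $b_p$ are
nonzero convergent Puiseux series. The sum is not empty, by the identity theorem on $X$.
Note that $\log|b_p(z)|=O(\log|z|)$.

Let $\mathcal P$ be the finite set of all $p$ that occur in \eqref{eq:coefficient}, for all
$i$ and $k$ and all components. With $d$ a common bound for the degrees in
\eqref{eq:equation}, put
\[
 \mathcal Q=\mathcal P\cup\bigl\{(p-\tilde p)/m\bigm|p,\tilde p\in\mathcal P,\ 1\leq m\leq d\bigr\}.
\]
Call $\theta\in[0,2\pi]$ \emph{critical} if it is an endpoint, or if
$\re(ce^{ia\theta})=0$ for the leading term $cz^a$ of a nonzero difference of two elements of
$\mathcal Q$. There are finitely many critical directions. Let $S'$ be a closed sector
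containing none of them. Then there is some $\varepsilon>0$ such that
\begin{equation}\label{eq:gap}
 \bigl|\re p(z)-\re\tilde p(z)\bigr|\geq\varepsilon|z|^{1/q}
\end{equation}
for all distinct $p,\tilde p\in\mathcal Q$ and all large $z\in S'$. Consequently, a single
term dominates in \eqref{eq:coefficient}, and $\log|A_k|=\re p_k+O(\log|z|)$ for some
$p_k\in\mathcal P$.

Consider a point of $X$ over a large $z\in S'$. At this point $A_0\neq0$, and so $f_i\neq0$.
Let $A_kf_i^k$ and $A_lf_i^l$ be the two terms of largest modulus in \eqref{eq:equation}.
Their moduli differ by a factor of at most $d$, and hence
\[
 \log|f_i|=\re\frac{p_l(z)-p_k(z)}{k-l}+O(\log|z|).
\]
It follows that, for every large $z\in S'$, there is some $p\in\mathcal Q$ with
$|u(z)-\re p(z)|\leq C\log|z|$. By \eqref{eq:gap}, this $p$ is unique. Since $\|f\|$ is
continuous and $S'\cap\{|z|\geq r\}$ is connected, $p$ does not depend on $z$. By
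uniqueness, it also stays the same when $S'$ is enlarged. This proves (a).

The functions $u_r$ are subharmonic, and locally uniformly bounded above by
\eqref{eq:type}. By (a), they converge locally uniformly, away from the critical rays, to a
function of the form $H(z)=h(\arg z)|z|^{\rho}$. We now use the compactness theorem for
subharmonic functions \cite[Theorem~4.1.9]{Hor}: a sequence that is locally uniformly
bounded above, and does not tend to $-\infty$, has a subsequence converging in
$L^1_{\mathrm{loc}}$ to a subharmonic function $v$; and along that subsequence, the limit
superior of the maxima over a compact set is at most the maximum of $v$. In our case, every
such $v$ agrees with $H$ almost everywhere. This proves (b).

Let $\sigma$ be the supremum of $h$ over the noncritical directions. The sub-mean value
inequality gives $v\leq\max(\sigma,0)$ on the closed unit disk. Therefore
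\[
 \sigma\leq\liminf_{r\to\infty}\frac{\log M(r,f)}{r^{\rho}}
 \leq\limsup_{r\to\infty}\frac{\log M(r,f)}{r^{\rho}}\leq\max(\sigma,0).
\]
Now \eqref{eq:type} forces $\sigma>0$, and (c) follows.
\end{proof}

\subsection{Proofs of the main theorems}

It remains to put the pieces together.

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Since $f$ is transcendental, its rank is positive. We apply Proposition~\ref{prop:sectors}
to the trivial covering. Part (c) shows that $f$ has positive rational order $\rho$ and
normal type, and part (a) gives the asymptotics in sectors. By Azarin's criterion
\cite{Aza}, an entire function of order $\rho$ and normal type has completely regular growth
if and only if $r^{-\rho}\log|f(rz)|$ converges in the sense of distributions as
$r\to\infty$. That is the content of part (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scale}]
We prove the asymptotic formula for every tuple $f$ of rank $n\geq1$ on a covering, by
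induction on $n$. Let $g$ be a minimal frame. If $g$ is algebraic, then $\mu_f(r)=O(r^A)$ by
Proposition~\ref{prop:descent}(a), and Proposition~\ref{prop:sectors}(c) gives the result
with $k=1$.

Otherwise, the rank of $g$ lies between $1$ and $n-1$ by Proposition~\ref{prop:descent}(b).
By induction, $\log_kM(r,g)\sim\sigma r^{\rho}$ for a triple $(k,\rho,\sigma)$ as in the
statement. In particular, $\log r$ is negligible compared to $M(r/\lambda,g)$ for any fixed
$\lambda>1$. Proposition~\ref{prop:descent}(a) then gives a constant $C_{\lambda}$ with
\[
 C_{\lambda}^{-1}M(r/\lambda,g)\leq\log M(r,f)\leq C_{\lambda}M(\lambda r,g)
\]
for all large $r$. Applying $\log_k$, we find that
\[
 \sigma\lambda^{-\rho}\leq\liminf_{r\to\infty}\frac{\log_{k+1}M(r,f)}{r^{\rho}}
 \leq\limsup_{r\to\infty}\frac{\log_{k+1}M(r,f)}{r^{\rho}}\leq\sigma\lambda^{\rho}.
\]
Letting $\lambda\to1$ completes the induction.

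Finally, let $(k,\rho,\sigma)$ be given, with $\rho=a/b$ for positive integers $a$ and $b$.
Let $f$ be obtained from $E_{b,1}(\sigma^bz^a)$ by applying $\exp=E_{1,1}$ a total of $k-1$
times. The Taylor coefficients of $f$ are nonnegative, and so $M(r,f)=f(r)$. By
Example~\ref{ex:ML}, we have $E_{b,1}(t^b)\sim e^t/b$ as $t\to+\infty$. Hence
$\log_kM(r,f)\sim\sigma r^{\rho}$.
\end{proof}

\end{document}
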